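\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Rs}{\mathcal R}
\newcommand{\ee}{\mathbf e}
\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{\bf A short proof of the asymptotic stability of two viscous shock
waves in a non-viscous and heat-conductive ideal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
This paper gives a short proof of the theorem of Fan-Matsumura \cite{FM} on
the asymptotic stability of a composite wave of two weak shock profiles in a
one-dimensional ideal gas with heat conduction and no viscosity. The proof stays
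in the conserved variables and consists of one energy identity, used twice, and
one cross term. A weight depending on the pressure turns the compressivity of
both shocks into a sum of three squares, which also removes the restriction
$\gamma<3$. The perturbation is taken small in $H^2$, as in the original proof.
An appendix shows that smallness in $H^1$, as printed in the original statement,
does not prevent blow-up.

\section{Introduction}
In Lagrangian coordinates, an inviscid gas which conducts heat obeys
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
v_t-u_x=0,\\[1mm]
u_t+p_x=0,\qquad\qquad x\in{\bf R},\ t>0,\\[1mm]
E_t+(pu)_x=q_x .
\end{array}\right.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature
$\theta>0$. For an ideal polytropic gas, the pressure, the total energy and the
conduction term are
\begin{equation}\label{state}
p=\frac{R\theta}{v},\qquad E=\frac{R\theta}{\gamma-1}+\frac{u^2}{2},\qquad
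q=\frac{\kappa\theta_x}{v},
\end{equation}
with constants $R,\kappa>0$ and $\gamma>1$. We prescribe
\begin{equation}\label{data}
(v,u,\theta)(x,0)=(v_0,u_0,\theta_0)(x)\to(v_\pm,u_\pm,\theta_\pm)
\quad\text{as }x\to\pm\infty,
\end{equation}
and suppose that for the Euler system ($\kappa=0$) the two end states are
joined by a 1-shock and a 3-shock.

The energy method for the anti-derivative of a perturbation of one shock profile
goes back to \cite{MN,KM,Goodman}. Liu \cite{Liu} introduced diffusion waves to
carry the mass which a shift cannot absorb. Huang-Matsumura \cite{HM} proved the
stability of two weak shocks in a viscous and heat-conductive gas, and
Fan-Matsumura \cite{FM} proved it for \eqref{sys} when $\gamma<3$. In both
results the limiting shifts are determined by the initial mass. More recently,
the method of $a$-contraction has been applied to composite waves in viscous
gases \cite{HKK,KVW,HL}, and by Guo-Li-Wu-Xu \cite{GLWX} to a rarefaction, a
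contact wave and a shock for \eqref{sys}. It needs no anti-derivative, but its
shifts depend on time, and these papers do not prove that they converge.

Our aim is to simplify the proof in \cite{FM}. That proof rewrites the system in
two sets of non-conservative variables. It makes energy estimates at four orders
of differentiation and cross estimates at three, treats the quasi-linear term
separately, and solves an extended system of six equations for local existence.
We keep the asymptotic state of \cite{FM}, but work with the conserved variables
and a single symmetrizer $S$, given in \eqref{S}.
\begin{itemize}
\item Evaluated on the asymptotic state, $S$ makes the shocks damp \emph{all}
components of the anti-derivative, by the identity \eqref{squares}. The error
terms can then be bounded by their size alone, without being computed, and no
condition on $\gamma$ appears.
\item Evaluated on the solution, the same $S$ gives the estimate of highest
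order, with no quasi-linear term left over. The intermediate orders follow by
interpolation.
\item One cross term with constant coefficients gives the dissipation of $v$ and
$u$ at all orders at once. The anti-derivative is defined by a time integral of
the flux, so it needs no local theory of its own.
\end{itemize}

These tools have earlier sources. The form $p^2S$ is the one used in
\cite{KM,HM,FM}. Gaining damping of the transversal fields from a monotone weight
is Goodman's idea \cite{Goodman}, and such a weight is also central to
$a$-contraction. Cross terms of our type are Kawashima's \cite{Kaw}. For one weak
shock the two devices were combined in \cite{HZ,MZ}. The closest weight we know
is that of Huang-Xu \cite{HX}, who multiply the inverse entropy Hessian by a large
power of the density to treat one planar Navier-Stokes-Fourier shock. What we add
is the explicit weight $p^{-2}$ and the shorter argument which it permits. This
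weight serves both shocks, and it is constant to leading order across the
diffusion wave.

Section 2 describes the waves and states the theorem. Section 3 reduces the
theorem to an {\it a priori} estimate, which is proved in Section 4. The Appendix
concerns only the formulation of the hypotheses and is not used in the proof.

\medskip
\noindent{\bf Notations:}
We write $\|\cdot\|$, $\|\cdot\|_k$ and $\|\cdot\|_{L^p}$ for the norms of
$L^2({\bf R})$, $H^k({\bf R})$ and $L^p({\bf R})$, and
$\langle\cdot,\cdot\rangle_2$ for the inner product of $H^2$. The positive
constants $c,C$, and those implied by $O(\cdot)$, depend only on
$\gamma,R,\kappa$, the left state and the constant $L$ in Theorem 2.1. We put
$\alpha=\gamma-1$, $\ee={}^t(0,0,1)$ and $\xi_+=\max(\xi,0)$. The subscripts
$1,2,3$ on the vectors $X,Y,z$ denote components.

\section{Viscous shock waves, diffusion wave and main theorem}
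With $w={}^t(v,u,E)$, the system \eqref{sys} reads
\[
w_t+\F[w]_x=0,\qquad \F[w]=f(w)-q\,\ee,\qquad f(w)={}^t(-u,p,pu).
\]
Let $w_-$ be joined to $w_m$ by a Lax 1-shock of speed $s_1<0$, and $w_m$ to
$w_+$ by a Lax 3-shock of speed $s_3>0$. Let $\delta_1,\delta_3$ be the sizes of
the two jumps of $(v,u,\theta)$. For $w_+$ near $w_-$ they are $O(|w_+-w_-|)$,
see \cite{Smoller}. As in \cite{HM,FM}, they are assumed to be of the same order:
\begin{equation}\label{order}
\delta_1+\delta_3\le L\delta,\qquad \delta=\min(\delta_1,\delta_3).
\end{equation}

The substitution $v=v_mv'$, $u=u_m+\sqrt{R\theta_m}\,u'$,
$\theta=\theta_m\theta'$, $x=\sqrt{p_m/v_m}\,x'$ is affine in $w$. It preserves
the form of \eqref{sys}, replaces $\kappa$ by $\kappa/(Rp_m)$, changes all norms
by bounded factors, and gives
\begin{equation}\label{units}
R=v_m=\theta_m=p_m=1,\qquad u_m=0 .
\end{equation}
All proofs are written in these units. The acoustic speeds at $w_m$ are then
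$\lambda_1=-\sqrt\gamma$ and $\lambda_3=\sqrt\gamma$.

\begin{Proposition}
Assume \eqref{order} and \eqref{units}, and let $\delta$ be small. For $i=1,3$,
the $i$-shock has a smooth profile $w_i(\xi)$, $\xi=x-s_it$, which is unique once
its volume at $\xi=0$ is the mean of the end values. Its volume, velocity and
pressure have the form
\begin{equation}\label{prof}
(V_i,U_i,P_i)=(1+h_i,\ -s_ih_i,\ 1-s_i^2h_i),\qquad s_i=\lambda_i+O(\delta),
\qquad s_ih_i'>0,
\end{equation}
and
\begin{equation}\label{profest}
0<h_i\le C\delta e^{-c\delta(-s_i\xi)_+},\qquad
|w_i^{(k)}|\le C|h_i'|\le C\delta h_i\quad(1\le k\le4).
\end{equation}
\end{Proposition}
\pf We drop the index $i$. A profile solves $\F[w]-f(w_m)=s(w-w_m)$. With
$h=v-1$, the first two components give $u=-sh$ and $p=1-s^2h$. Since $\theta=pv$,
the third becomes
\[
\frac{\kappa\theta'}{v}=\frac{sh}{\alpha}
\Big\{s^2\Big(1+\frac{\gamma+1}{2}h\Big)-\gamma\Big\},\qquad
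\theta'=-(s^2-1+2s^2h)h'.
\]
Let $1+d$ be the volume of the outer end state. By the Rankine-Hugoniot
condition the brace vanishes at $h=d$. The Lax condition $s^2<\gamma$ then gives
$d>0$. Hence $c\delta\le d\le C\delta$, $s^2=\gamma+O(\delta)$, and
\[
h'=sB(h)\,h(d-h),\qquad
B(h)=\frac{(\gamma+1)s^2(1+h)}{2\alpha\kappa(s^2-1+2s^2h)}\ge c
\quad\text{on }[0,d].
\]
The solution with $h(0)=d/2$ stays in $(0,d)$ and satisfies
$(\log\frac{h}{d-h})'=sdB(h)$. This gives its limits and the exponential bound.
The bounds on derivatives follow by differentiating the equation, since $w$ is a
polynomial in $h$. \eop

We state the theorem in the original units. The composite wave with shifts
$\beta_1,\beta_3$ is
\[
\overline w_{\beta_1,\beta_3}=w_1(x-s_1t+\beta_1)+w_3(x-s_3t+\beta_3)-w_m,
\qquad \overline w=\overline w_{0,0}.
\]
For data with $w_0-\overline w(\cdot,0)\in H^2\cap L^1$, define
$\beta_1,\beta_2,\beta_3$ by
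\begin{equation}\label{mass}
\int(w_0-\overline w(\cdot,0))\,dx=\beta_1r_1+\beta_2r_2+\beta_3r_3,
\end{equation}
where $r_1=w_m-w_-$, $r_2={}^t(R/p_m,0,R/\alpha)$ and $r_3=w_+-w_m$. The
directions of these vectors are close to the three eigendirections of $f'(w_m)$.
So the $\beta_j$ are well defined, and
\begin{equation}\label{betas}
\delta|\beta_1|+|\beta_2|+\delta|\beta_3|\le C\|w_0-\overline w(\cdot,0)\|_{L^1}.
\end{equation}
The mass $\beta_2r_2$ is carried by the diffusion wave
\[
y_2=g\,r_2+\frac{aR}{p_m}\,g_x\,{}^t(0,1,u_m),\qquad
g=\frac{\beta_2}{\sqrt{4\pi a(1+t)}}\,e^{-\frac{x^2}{4a(1+t)}},\qquad
a=\frac{\kappa\alpha}{\gamma Rv_m}.
\]
We set
\[
M=\overline w_{\beta_1,\beta_3}+y_2,\qquad
Y_0(x)=\int_{-\infty}^x(w_0-M(\cdot,0))\,dx' ,
\]
and write $V,U,\Theta,P,Q$ for the values of $v,u,\theta,p,q$ on $M$. This $M$ is
exactly the asymptotic state of \cite{FM}, and $Y_0$ is the vector called
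$(\Phi_0,\Psi_0,\overline W_0)$ there.

\begin{Theorem}
Let $\gamma>1$, and fix $(v_-,u_-,\theta_-)$ and $L$. There are
$\delta_0,\epsilon_0>0$ with the following property. Suppose that
$|w_+-w_-|\le\delta_0$ and that the Riemann solution consists of two shocks
satisfying \eqref{order}. Suppose that $w_0-\overline w(\cdot,0)\in H^2\cap L^1$
and
\begin{gather}
\delta(|\beta_1|+|\beta_3|)\le L,\qquad |\beta_2|\le\epsilon_0,\label{hyp1}\\
\|(v_0,u_0,\theta_0)-(V,U,\Theta)(\cdot,0)\|_2+\|Y_0\|\le\epsilon_0.\label{hyp2}
\end{gather}
Then \eqref{sys}, \eqref{data} has a unique global solution with
\begin{gather*}
(v-V,u-U,\theta-\Theta)\in C([0,\infty);H^2),\\
(v-V,u-U)\in L^2(0,\infty;H^2),\qquad \theta-\Theta\in L^2(0,\infty;H^3).
\end{gather*}
Moreover, with the shifts given by \eqref{mass},
\begin{equation}\label{limit}
\lim_{t\to\infty}\ \sup_{x\in{\bf R}}\
|(v-\overline v_{\beta_1,\beta_3},\,u-\overline u_{\beta_1,\beta_3},\,
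\theta-\overline\theta_{\beta_1,\beta_3})(x,t)|=0 .
\end{equation}
\end{Theorem}

\noindent{\bf Remark.}
The conclusions are those of \cite[Theorem 2.1]{FM}, and here too $\epsilon_0$ is
independent of $\delta$. The smallness condition printed in that theorem is
\begin{equation}\label{I}
I:=\|(v_0,u_0,\theta_0)-(V,U,\Theta)(\cdot,0)\|_{H^1\cap L^1}+\|Y_0\|\le\epsilon_0,
\end{equation}
but its proof uses \eqref{hyp1} and \eqref{hyp2}: see the interaction estimates
in \cite[Section 2]{FM} and the paragraph after \cite[Proposition 3.2]{FM}.
Condition \eqref{hyp1} expresses the standing assumption of \cite{FM} that the
data lie near $\overline w$, and by \eqref{betas} it holds whenever
$w_0-\overline w(\cdot,0)$ is small in $L^1$. It has to be stated, because $I=0$
for $w_0=M(\cdot,0)$ whatever the $\beta_j$ are. The $H^2$ norm in \eqref{hyp2} is
a necessary correction. We show in the Appendix that the statement is false under
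\eqref{I} alone, even if all $\beta_j$ vanish.

\medskip
It remains to record the properties of $M$. We return to the units
\eqref{units}, in which
\[
M=w_m+y_1+y_2+y_3,\qquad y_2={}^t(g,\,ag_x,\,g/\alpha),\qquad a=\kappa\alpha/\gamma .
\]
Here $y_i=w_i-w_m$ for $i=1,3$, and from now on $w_i$ and $h_i$ are evaluated at
$x-s_it+\beta_i$. With a small constant $c>0$, put
\[
\eta=\delta^{1/2}+|\beta_2|,\qquad
\rho(t)=\eta\big\{\delta e^{-c\delta t}+(1+t)^{-5/4}\big\},\qquad
\omega=|h_{1t}|+|h_{3t}|.
\]
Note that $h_{it}<0$ by \eqref{prof}, that $\rho\le C\eta$, and that
$\int_0^\infty\rho\,dt\le C\eta$.

\begin{Lemma}
If \eqref{order} and \eqref{hyp1} hold and $\eta$ is small, then
\begin{gather}
\|M-w_m\|_{L^\infty}+\|M_x\|_2\le C\eta,\qquad
|M_x|^2\le C\eta(\eta\omega+\rho),\label{Ma}\\
M_t+\F[M]_x=\Rs_x\quad\text{with}\quad\|\Rs\|_3\le C\rho,\label{Mb}\\
(V_t,U_t,P_t,U_x,P_x)=\sum_{i=1,3}h_{it}
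\big\{(1,-\lambda_i,-\gamma,1,\lambda_i)+O(\eta)\big\}+O(\rho).\label{Mc}
\end{gather}
\end{Lemma}
\pf The bounds \eqref{Ma} follow from \eqref{profest}, from
$\|h_i'\|_{L^1}\le C\delta$, and from
\begin{equation}\label{heat}
\|\partial_x^kg\|_{L^r}\le C|\beta_2|(1+t)^{-\frac{k+1}2+\frac1{2r}},\qquad r=2,\infty.
\end{equation}

Next let $[y]=\sum_{k\le4}|\partial_x^ky|$. Since $|s_i|\ge1$ and
$\delta|\beta_i|\le C$, \eqref{profest} gives
\[
[y_1]\le C\delta e^{-c\delta(t+x)_+},\qquad [y_3]\le C\delta e^{-c\delta(t-x)_+}.
\]
Thus $[y_1][y_3]\le C\delta^2e^{-c\delta(t+|x|)}$. On $|x|\le t/2$ we have
$[y_1]+[y_3]\le C\delta e^{-c\delta t}$, while on $|x|\ge t/2$ the norm of $[y_2]$
in $L^2\cap L^\infty$ is at most $C|\beta_2|e^{-ct}$. Therefore
\begin{equation}\label{inter}
\big\|[y_j][y_k]\big\|_{L^2\cap L^\infty}\le C\rho\qquad(j\ne k).
\end{equation}

Let $\G[y]=\F[w_m+y]-f(w_m)$. We have $y_{it}=-\G[y_i]_x$ for $i=1,3$ and
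$y_{2t}=ay_{2xx}$, so the equation in \eqref{Mb} holds with
\[
\Rs=\Big(\G[y_1+y_2+y_3]-\sum_j\G[y_j]\Big)+\big(\G[y_2]+ay_{2x}\big).
\]
For $k\le3$, $\partial_x^k\G[y]$ is a smooth function $\Gamma$ of
$(y,\dots,\partial_x^4y)$ with $\Gamma(0)=0$. Near $0$ such a function satisfies
$|\Gamma(b+b')-\Gamma(b)-\Gamma(b')|\le C|b||b'|$. So the first bracket is
$O(\rho)$ in $H^3$ by \eqref{inter}. The state $w_m+y_2$ has pressure $1+\Pi$,
where $\Pi=-\alpha a^2g_x^2/(2+2g)$. Using $a+a/\alpha=\kappa$, we find
\[
\G[y_2]+ay_{2x}={}^t\Big(0,\ \ \Pi+a^2g_{xx},\ \
a\Pi g_x+\kappa\,\frac{(g+\alpha a^2g_{xx})g_x}{1+g}\Big),
\]
which is $O(|\beta_2|(1+t)^{-5/4})$ in $H^3$ by \eqref{heat}. This proves
\eqref{Mb}.

Finally, write $\partial P=\sum_jp'(M)\partial y_j$ for
$\partial=\partial_t,\partial_x$. Since $p'(M)=p'(w_i)+O(\eta)$, the two shocks
contribute the sum in \eqref{Mc}, by \eqref{prof}. The diffusion wave contributes
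$O(|y_{2t}|+|g_{xx}|)=O(\rho)$ to the first four entries. As
$p'(w_m)y_{2x}=0$, it contributes $O(|M-w_m||y_{2x}|)$ to $P_x$, and this is
$O(\rho)$ by \eqref{heat} and \eqref{inter}. \eop

\section{Reformulation of the problem and local existence}
Let $\eta$ be small and put
\[
z=w-M,\qquad \zeta=\theta-\Theta,\qquad D^2=\|z\|_2^2+\|\zeta\|_3^2 .
\]

\begin{Proposition}{\rm(Local existence)}\
If $z(0)\in H^2$ and $v_0,\theta_0>0$, then \eqref{sys}, \eqref{data} has a
unique maximal solution with $v,\theta>0$, $z\in C([0,T^*);H^2)$ and
$\zeta\in L^2_{\rm loc}([0,T^*);H^3)$. If
$\|z\|_2+\|(1/v,1/\theta)\|_{L^\infty}$ stays bounded, then $T^*=\infty$.
\end{Proposition}
This is the standard local theory of symmetric hyperbolic-parabolic systems
\cite{Kaw}, which \cite{FM} also takes as known. Replacing a constant background
by $M$ only adds smooth coefficients and an $H^2$ source. (Given an iterate
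$\tilde w$, one solves
$\theta_t/\alpha-\kappa\theta_{xx}/\tilde v=-\tilde p\tilde u_x-\tilde q\tilde v_x/\tilde v$,
whose source is bounded in $H^1$. One then solves $v_t=u_x$,
$u_t-\tilde pv_x/\tilde v=-\theta_x/\tilde v$, whose source is in $L^2_tH^2$. For
a time depending only on the quantities in the last sentence of the proposition,
the perturbations stay bounded in $H^2$ and contract in $L^2$.)

On $[0,T^*)$ we define $Y$ by integrating in time:
\begin{equation}\label{Y}
Y_t=-\big(f(w)-f(M)\big)+(q-Q)\,\ee-\Rs,\qquad Y(0)=Y_0 .
\end{equation}
The right side lies in $L^2_{\rm loc}([0,T^*);H^2)$, and its $x$-derivative is
$z_t$ by \eqref{Mb}. Hence $Y_x=z$ and $Y\in C([0,T^*);H^3)$.

\begin{Proposition}{\rm({\it A priori} estimate)}\
Under \eqref{order} and \eqref{hyp1} there are constants $\varepsilon>0$ and
$C_0\ge1$ such that, if $T<T^*$, $\eta\le\varepsilon$ and
$\sup_{[0,T]}\|Y\|_3\le\varepsilon$, then
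\begin{equation}\label{apriori}
\|Y(T)\|_3^2+\int_0^TD^2\,dt\le C_0\big(\|Y_0\|_3^2+\eta\big).
\end{equation}
\end{Proposition}

\noindent{\bf Proof of Theorem 2.1.}\ \
We may take $\varepsilon$ so small that the hypotheses of Proposition 3.2 force
$v,\theta\ge1/2$. By \eqref{hyp2}, $\|Y_0\|_3\le C\epsilon_0$. Choose
$\delta_0,\epsilon_0$ so that $\eta\le\varepsilon$ and the right side of
\eqref{apriori} is at most $\varepsilon^2/4$. Then $\|Y\|_3$ never reaches
$\varepsilon$. Hence $T^*=\infty$ and $D\in L^2(0,\infty)$. The function
$\|z\|^2$ is integrable, and its derivative $-2\int z_x\cdot Y_t\,dx$ is bounded
by \eqref{Y}. So $\|z\|\to0$, and $\|z\|_{L^\infty}^2\le2\|z\|\|z_x\|\to0$. Since
$y_2\to0$ uniformly, \eqref{limit} follows. \eop

\section{{\it A priori} estimates}
We now prove Proposition 3.2. Its hypotheses are in force throughout, with
$\varepsilon$ small, and constants do not depend on $\varepsilon$ or $T$.

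Let $A=f'(w)$. For $X\in{\bf R}^3$ put $\hat X=X_3-uX_2$, so that
$\theta'(w)X=\alpha\hat X$. In the coordinates $(X_1,X_2,\hat X)$, the vector
$AX$ is $(-X_2,\ (\alpha\hat X-pX_1)/v,\ pX_2)$. Define the positive symmetric
matrix $S=S(w)$ by
\begin{equation}\label{S}
X\cdot SX=\frac{X_1^2}{p^2}+\frac{vX_2^2}{p^3}+\frac{\alpha\hat X^2}{p^4}.
\end{equation}
Then $X\cdot S\ee=\Lambda(w)X$, where $\Lambda=p^{-4}\theta'$, and
\begin{equation}\label{SA}
X\cdot SAZ=\frac{\alpha}{p^3}(X_2\hat Z+\hat XZ_2)-\frac1{p^2}(X_1Z_2+X_2Z_1).
\end{equation}
Thus $SA$ is symmetric and depends only on $u$ and $p$. Let $b$ stand for $M$ or
$w$, and set $N[b]=S(b)_t+(SA)(b)_x$. If
\begin{equation}\label{lin}
X_t+A(b)X_x=G_x\,\ee+F,
\end{equation}
then multiplication by $2S(b)X$ gives the energy identity
\begin{equation}\label{id}
\frac d{dt}\int X\cdot S(b)X\,dx+2\int G\,(\Lambda(b)X)_x\,dx
=\int X\cdot\big(N[b]X+2S(b)F\big)\,dx .
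\end{equation}
It holds as soon as $X\in C([0,T];L^2)$ and $F,G,(\Lambda(b)X)_x\in L^2(0,T;L^2)$.
To see this, apply a mollifier $J$ in $x$ to \eqref{lin} and use Friedrichs'
lemma for $\phi=A(b)$ and $\phi=\Lambda(b)$: if $\phi\in W^{1,\infty}$ and
$X\in L^2$, then $J(\phi X)-\phi JX$ tends to $0$ in $H^1$ and has $H^1$ norm at
most $C\|\phi\|_{W^{1,\infty}}\|X\|$.

\begin{Lemma}
For all $X\in{\bf R}^3$ we have $X\cdot N[M]X\le(-c\,\omega+C\rho)|X|^2$.
\end{Lemma}
\pf By \eqref{S} and \eqref{SA}, $X\cdot N[M]X$ is linear in the five
derivatives listed in \eqref{Mc}, since $V_x$ does not occur. Up to errors
$O(\eta|X|^2)$ in their coefficients, it equals
\[
V_tX_2^2-2\alpha U_tX_2X_3-P_t(2X_1^2+3X_2^2+4\alpha X_3^2)
-2\alpha U_xX_2^2+P_x(4X_1X_2-6\alpha X_2X_3).
\]
For $(V_t,U_t,P_t,U_x,P_x)=(1,-\lambda,-\gamma,1,\lambda)$ with
$\lambda^2=\gamma$, this expression is
\begin{equation}\label{squares}
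2(\lambda X_1+X_2)^2+2X_2^2+\alpha(X_2-2\lambda X_3)^2\ \ge\ c|X|^2 .
\end{equation}
Since $h_{1t},h_{3t}<0$ and $\eta$ is small, the claim follows from \eqref{Mc}.
\eop

\begin{Lemma}
The energy $\E_0=\int Y\cdot S(M)Y\,dx$ satisfies
$\E_0'+2\kappa\|\zeta\|^2\le C(\varepsilon D^2+\rho)$.
\end{Lemma}
\pf We have
$q-Q=(\kappa\zeta/V)_x+\kappa\zeta V_x/V^2+\kappa\theta_x(1/v-1/V)$. So by
Taylor's formula, \eqref{Y} has the form \eqref{lin} with $X=Y$, $b=M$,
$G=\kappa\zeta/V$, and
\[
|F|\le C(|M_x|+|z|+|z_x|)|z|+|\Rs|,\qquad
(\Lambda(M)Y)_x=\zeta+O(\varepsilon|z|+|M_x||Y|).
\]
Since $\|Y\|+\|Y\|_{L^\infty}\le C\varepsilon$, the identity \eqref{id} and
Lemma 4.1 give
\[
\E_0'+2\kappa\|\zeta\|^2+c\int\omega|Y|^2dx
\le C(\varepsilon D^2+\rho)+C\int|M_x||Y||z|\,dx .
\]
By \eqref{Ma},
\[
|M_x||Y||z|\le\varepsilon|z|^2+\varepsilon^{-1}|M_x|^2|Y|^2
\le\varepsilon|z|^2+C(\varepsilon\omega+\rho)|Y|^2,
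\]
and the term with $\omega$ is absorbed on the left. \eop

For the other two estimates, let $O_k$ denote any function whose $H^k$ norm is at
most $C(\varepsilon D+\rho)$. Since $\rho\le C\varepsilon$, the $H^k$ inner
product of an $O_k$ with another $O_k$, or with a function of norm $O(D)$, is
$O(\varepsilon D^2+\rho)$. We use the product inequality
\[
\|\phi\psi\|_k\le C(\|\phi\|_{L^\infty}+\|\phi_x\|_1)\|\psi\|_k,\qquad k\le2,
\]
in which the bracket is $O(\varepsilon)$ if $\phi$ is a smooth function of
$(w,M)$ vanishing at $(w_m,w_m)$. For every smooth function $\Gamma$ it gives
\begin{align}
\Gamma(w)-\Gamma(M)&=\textstyle\int_0^1\Gamma'(M+\tau z)\,z\,d\tau
=\Gamma'(w_m)z+O_2,\label{c1}\\
(\Gamma(w)-\Gamma(M))_{xx}&=\big(\Gamma'(w)z_x+(\Gamma'(w)-\Gamma'(M))M_x\big)_x
=\Gamma'(w)z_{xx}+O_1,\label{c2}\\
q-Q&=\kappa\zeta_x/v+\kappa\Theta_x(1/v-1/V)=\kappa\zeta_x+O_2.\label{c3}
\end{align}

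\begin{Lemma}
The energy $\E_3=\int z_{xx}\cdot S(w)z_{xx}\,dx$ satisfies
$\E_3'+2\kappa\|\zeta_{xxx}\|^2\le C(\varepsilon D^2+\rho)$.
\end{Lemma}
\pf Differentiate \eqref{Y} three times. By \eqref{c2} for $\Gamma=f$, together
with \eqref{c3} and \eqref{Mb}, the result has the form \eqref{lin} with
\[
X=z_{xx},\qquad b=w,\qquad G=(q-Q)_{xx}=\kappa\zeta_{xxx}+O_0,\qquad F=O_0 .
\]
By \eqref{c2} for $\Gamma=\theta$, we also have
$(\Lambda(w)X)_x=\zeta_{xxx}+O_0$. From \eqref{sys}, \eqref{Ma} and \eqref{c3},
\[
|N[w]|\le C(|w_x|+|q_x|)\le C(\varepsilon+D).
\]
As $\|X\|\le\min(\varepsilon,D)$, this gives
$\int X\cdot N[w]X\,dx\le C\varepsilon D^2$. Now apply \eqref{id}. \eop

\begin{Lemma}
The cross term $K=\langle Y_1+2Y_3,z_2\rangle_2$ satisfies
$K'+\frac12D^2\le C\|\zeta\|_3^2+C(\varepsilon D^2+\rho)$.
\end{Lemma}
\pf By \eqref{Y}, \eqref{c1} and \eqref{c3},
\[
z_3=\zeta/\alpha+O_2,\qquad Y_t={}^t(z_2,\ z_1-\zeta,\ \kappa\zeta_x-z_2)+O_2 .
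\]
One integration by parts therefore gives
\begin{align*}
K'&=\langle (Y_1+2Y_3)_t,z_2\rangle_2-\langle z_1+2z_3,Y_{2t}\rangle_2\\
&=-\|z_1\|_2^2-\|z_2\|_2^2+O\big(D\|\zeta\|_3+\varepsilon D^2+\rho\big).
\end{align*}
The rest of $D^2$ is
$\|z_3\|_2^2+\|\zeta\|_3^2\le C(\|\zeta\|_3^2+\varepsilon D^2+\rho)$, and Young's
inequality finishes the proof. \eop

\noindent{\bf Proof of Proposition 3.2.}\ \
Let $\E=\E_0+\E_3+\nu K$. Recall that $\|\phi\|_3^2$ is comparable to
$\|\phi\|^2+\|\phi_{xxx}\|^2$, and note that $|K|\le C\|Y\|_3^2$. So we can fix a
small $\nu>0$, independent of $\varepsilon$, for which $\E$ is comparable to
$\|Y\|_3^2$ and Lemmas 4.2--4.4 add up to
\[
\E'+\frac\nu2D^2\le C(\varepsilon D^2+\rho).
\]
Take $C\varepsilon\le\nu/4$ and integrate in time. Since
$\int_0^\infty\rho\,dt\le C\eta$, we obtain \eqref{apriori}. The proof of
Theorem 2.1 is now complete. \eop

\appendix
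\section{Appendix: smallness in $H^1$ is not sufficient}
This appendix justifies the Remark after Theorem 2.1. It uses the Riccati
argument of Lax \cite{Lax}. Blow-up of this kind is known in nonlinear
thermoelasticity \cite{DH,HrM}.

\begin{Proposition}
For every sufficiently weak pair of shocks as in Section {\rm 2}, there are smooth
data with $\beta_1=\beta_2=\beta_3=0$ and with $I$ in \eqref{I} arbitrarily small,
for which $T^*<\infty$.
\end{Proposition}
\pf Take $\chi,\chi_0\in C_c^\infty$ with $\int\chi=0$, $\min\chi'<-3\max\chi'$
and $\int\chi_0=1$. For small $l>0$ let
\[
(v_0,u_0,\theta_0)=(\overline v,\overline u,\overline\theta)(\cdot,0)
+\big(0,\ l^{3/4}\chi(x/l),\ c_l\chi_0\big),
\]
where $c_l$ is chosen so that $\int(E_0-\overline E(\cdot,0))\,dx=0$. All
$\beta_j$ vanish. As $l\to0$ we have $c_l\to0$ and $I\to0$, and
$\|(v_x,u_x,\theta_x,\theta_t)(0)\|$ stays bounded.

Fix a small constant $\mu>0$, and take $\delta$ and $l$ so small that the data are
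within $\mu$ of $(1,0,1)$. Suppose that $T^*=\infty$ for a sequence $l\to0$. The
function $k=1+\|\theta_t\|_{L^\infty}+\|\theta_x\|_{L^\infty}^2$ is locally
integrable, so we can define $T=T(l)$ by $\int_0^Tk\,dt=\mu$. We show that
$T\to0$ and that $\mu\le CT^{3/4}$, which is a contradiction.

{\it Step 1: $T\to0$.}
Let $\sigma=\sqrt\theta/v$ and $\partial_\pm=\partial_t\pm\sigma\partial_x$. Since
$\sigma$ is Lipschitz in $x$, the estimates below can be integrated along almost
every characteristic, and then along all of them by continuity. On $[0,T]$ we have
$|\theta-1|\le2\mu$. As long as $|v-1|\le1/2$,
\[
\partial_\pm(u\mp\sqrt\theta\log v)=-\theta_x/v\mp\log v\ \partial_\pm\sqrt\theta=O(k).
\]
Hence $|v-1|\le C\mu$ on $[0,T]$. Put $\varphi_\pm=(u_x\mp\sigma v_x)/\sqrt v$ and
$\varphi=(\varphi_+,\varphi_-)$. From \eqref{sys},
\[
\partial_\pm v=\sqrt v\,\varphi_\mp,\qquad
\partial_\pm(\sqrt v\,\varphi_\pm)=\mp v_x\partial_\mp\sigma-q_x/\kappa,\qquad
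q_x=\theta_t/\alpha+pu_x .
\]
It follows that
\begin{gather}
\partial_\pm\varphi_\pm=-\frac{\varphi_\pm^2}{2\sqrt v}+O(k|\varphi|+|\theta_t|),
\label{ric}\\
(\sqrt v\,\varphi_\pm^2)_t\pm(\sigma\sqrt v\,\varphi_\pm^2)_x
=-\tfrac12\varphi_\pm^3+O(k|\varphi|^2+\theta_t^2).\label{ric2}
\end{gather}
Let $m(t)=\max_\pm\sup_x(-\varphi_\pm)$ and $n(t)=1+\max_\pm\sup_x\varphi_\pm$. By
\eqref{ric} these functions are absolutely continuous, and
\[
m'\ge\frac{m^2}{2+C\mu}-Ck(m+n),\qquad n'\le Ck(m+n).
\]
For small $l$ we have $n(0)\le m(0)/2$, and $(n/m)'\le Ck$ as long as $n\le m$. So
$n\le m$ on $[0,T]$, and $(1/m)'\le-1/(2+C\mu)+Ck/m$. Integration over $[t,T]$
gives
\begin{equation}\label{rate}
m(t)\le\frac{2+C\mu}{T-t}.
\end{equation}
Since $m(0)\to\infty$, we conclude that $T\to0$.

{\it Step 2: $\mu\le CT^{3/4}$.}
Differentiate $\theta_t/\alpha+pu_x=q_x$ in $t$, and test with
$\theta_t\in L^2(0,T;H^1)$:
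\[
\frac1{2\alpha}\frac d{dt}\|\theta_t\|^2+\kappa\int\frac{\theta_{tx}^2}{v}\,dx
=\int\Big(\frac{qu_x}{v}\theta_{tx}+u_t(p\theta_t)_x-p_tu_x\theta_t\Big)dx .
\]
Let $\mathcal J=\int(\sqrt v\,|\varphi|^2+\theta_t^2/\alpha+\theta_x^2)\,dx$. Since
$\|(u_x,u_t,p_x,p_t)\|^2\le C\mathcal J$, the right side is at most
$C\sqrt{k\mathcal J}\,\|\theta_{tx}\|+Ck\mathcal J$, and so is
$\frac d{dt}\|\theta_x\|^2$. Together with \eqref{ric2} and \eqref{rate}, this
gives for small $\mu$
\[
\mathcal J'+c\|\theta_{tx}\|^2\le\Big(\frac{5}{4(T-t)}+Ck\Big)\mathcal J .
\]
With $\tau=1-t/T$ we deduce that $\mathcal J\le C\tau^{-5/4}$ and
$\int_0^T\tau^{5/4}\|\theta_{tx}\|^2dt\le C$. Every interval of length $r$
contains a point where $|\theta_x|\le C/r$, so
$\|q\|_{L^\infty}\le C/r+r^{1/2}\|q_x\|$. Optimizing in $r$, and using Sobolev's
inequality for $\theta_t$, we get
\[
\|\theta_x\|_{L^\infty}^2\le C\mathcal J^{2/3}\le C\tau^{-5/6},\qquad
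\|\theta_t\|_{L^\infty}\le C\tau^{-5/8}\big(\tau^{5/4}\|\theta_{tx}\|^2\big)^{1/4}.
\]
H\"older's inequality now gives $\mu=\int_0^Tk\,dt\le CT^{3/4}$. \eop

\end{document}
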